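\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,times}
\usepackage[small,compact]{titlesec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\finclaim}{\hfill $\bullet$}
\newcommand{\qed}{\hfill $\Box$ \bigbreak}
\newenvironment{proof}{\noindent {\bf Proof.}}{\qed}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cC}{{\cal C}}
\newcommand{\bin}{\mathrm{bin}}
\newcommand{\code}{\mathrm{code}}
\newcommand{\fr}{\mathrm{frame}}

\begin{document}

\title{{\bf Silent Gathering in Networks of Unknown Size}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mobile agents, placed at different nodes of an anonymous network and woken up by an adversary, must come together at one node and declare simultaneously that the team is complete. They have distinct labels, act deterministically in synchronous rounds, and know nothing about the network or about their own number. They are also {\em silent}: they cannot exchange messages or see each other's labels, even when they meet. Bouchard, Dieudonn\'e and Pelc proved that the task is feasible if an agent can count the agents at its node, but their algorithm takes exponential time. Can silent agents gather in polynomial time?

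We prove that they can, even if counting is replaced by a single bit that tells an agent whether it is alone. Our algorithm works in time $n^{O(1)}\ell$, where $n$ is the unknown size of the network and $\ell$ is the length of the smallest label. The linear dependence on $\ell$ is optimal. The algorithm extends to repeated labels. Given a bound on the number of agents sharing a label, it gathers, with detection and in polynomial time, every configuration that communicating agents could gather. Without such a bound this is impossible, even if detection is not required.

As a consequence, silent agents with distinct labels and no initial knowledge can also elect a leader, gossip, and construct a map of the network in polynomial time.

\vspace{2ex}
\noindent {\bf Keywords:} gathering, deterministic algorithm, silent mobile agent, termination detection.
\end{abstract}

\section{Introduction}

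\noindent{\bf The background.}
Bringing a scattered team of mobile agents to one place is known as {\em gathering}, and is the usual first step of any joint work. Most gathering algorithms assume that agents which meet can {\em talk}, i.e., tell each other all they know. By talking, agents recognize each other, divide roles and find out that nobody is missing. However, robots may have no working transmitters, and software agents may be forbidden to communicate by their hosts. Such agents can learn about each other only by noticing each other's presence.

\head{The model and the problem.}
The network is a simple connected undirected graph whose number of nodes $n$ is called its {\em size}. Nodes have no identifiers and cannot be marked. The edges at a node of degree $d$ carry {\em port numbers} $0,\dots,d-1$, chosen independently at different nodes.

There are $k\ge 2$ agents. Each starts at its own node, called its {\em home}, and has a positive integer {\em label}. The {\em length} of a label is the number of its binary digits. The adversary wakes up at least one agent, and may wake up others in any rounds. An agent that is still dormant wakes up when its home is visited. From its wake-up on, each agent runs the same deterministic algorithm, with its own label as input. Memory and local computation are not restricted.

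Rounds are synchronous, but there is no global clock. In each round an agent perceives the degree of its node, the port of entry if it has just arrived, and one {\em presence bit}, equal to 1 exactly when some other agent is at the same node. It then either waits, or takes a port and is at the other end of the edge in the next round. Agents crossing inside an edge perceive nothing. We call such agents {\em silent}. They are weaker than the agents of \cite{BDP}, which perceive the exact number of agents at their node.

{\em Gathering with detection} is achieved when all agents are at one node, declare in the same round that gathering is over, and stop. Time is counted from the earliest wake-up. We study the following question.
\begin{quote}
Can silent agents with distinct labels, knowing nothing about the graph or the team, gather with detection in time polynomial in $n$ and in the length $\ell$ of the smallest label?
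\end{quote}
This was left open by Bouchard, Dieudonn\'e and Pelc \cite{BDP}, already for agents that can count. They obtained polynomial time when a bound on $n$ is given to the agents. Without such a bound, their algorithm is exponential in $n$ and in the labels.

We also allow labels to repeat. A {\em configuration} consists of a graph, the homes and the labels. Its {\em multiplicity} is the largest number of agents with the same label. Following \cite{DP}, it is {\em gatherable} if some deterministic algorithm for {\em talking} agents, possibly designed for this configuration alone, brings all agents to one node under every wake-up schedule.

\head{Our results.}
We answer the question positively, by an algorithm working in time $n^{O(1)}\ell$. The exponent of $n$ is large and we do not try to optimize it. The factor $\ell$ is necessary even for two talking agents \cite{DFKP}. The presence bit is necessary as well: without it, the final displacement of an agent in an oriented ring would be determined by its label, whatever the position of the others.

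More generally, suppose that agents know a bound $\mu$ on the multiplicity; the above problem is the case $\mu=1$. Our algorithm then gathers with detection {\em all} gatherable configurations. For $\mu\ge2$ its time is $(\mu n)^{O(1)}\Lambda$, where $\Lambda$ is the length of the largest label, and we prove that the factor $\Lambda$ is necessary. If no bound on the multiplicity is known, we show that silent agents have no universal gathering algorithm, even without detection. Finally, we obtain polynomial algorithms for leader election and gossiping. For these two tasks, too, the solutions of \cite{BDP} in graphs of unknown size are exponential.

Our starting point is the main idea of Dieudonn\'e and Pelc \cite{DP}: agents that behave identically can be separated by what they remember of their meetings, and a long period that produces no new difference shows that only a true symmetry of the configuration can remain. We need this even for distinct labels, because agents with very long labels are effectively anonymous within the allowed time. We show that the idea survives when all that is remembered of a meeting is that it took place.

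The principal new difficulty is termination. To bound the size of the graph, an agent must recognize another agent that serves as a landmark. A silent landmark can identify itself only by a pattern of presences and absences. In a large graph, an unknown number of unsynchronized passers-by could together produce the same pattern somewhere else. We give a way of moving, with constant slowdown, under which this never happens: other agents can destroy a message, but cannot create or alter one. We then design a test of the size of the graph that remains sound however many messages are destroyed.

\head{Related work.}
Deterministic gathering is surveyed in \cite{Pe}. Polynomial algorithms for two labeled agents were given in \cite{DFKP,KM,TZ}, and faster ones recently in \cite{Pa}. They extend to larger teams of talking agents, but this extension does not detect termination. Gathering with detection for talking agents that know $n$ was studied in \cite{MMM}. Devismes, Dieudonn\'e and Labourel \cite{DDL} characterized the multisets of labels that can be gathered from all starting positions. They also obtained gathering with detection in time polynomial in $n$ and $\ell$ for distinct labels and no initial knowledge. Their agents talk, and our result shows that this last guarantee does not depend on talking.

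Gatherable configurations of anonymous talking agents were characterized in \cite{DP}. That paper gathers them with detection if a bound on $n$ is known, and without detection otherwise. Besides the idea recalled above, we take from it the roles of explorer and token, the notion of enhanced view, and condition {\bf G}, to which we add labels. Views come from \cite{YK}. Universal exploration sequences were used to compare views and to map anonymous graphs in \cite{CDK,CKP}, and Lemma \ref{probe} is a variant of those arguments.

The work closest to ours is \cite{BDP}. It already encodes bits by moves, and slows down some moves so that they do not disturb others. When the size is unknown, it tests all possible configurations one by one. We know of no later improvement of its time. Exploration by silent agents that receive reports on local traffic was studied in \cite{DP2}, and rendezvous of two agents that can beep in \cite{EP}. Our procedure RANK is the classical bit-by-bit elimination on a shared channel, here a simulated beeping channel (cf.\ \cite{CK}).

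\section{Preliminaries}

We write $\bin(x)$ for the binary representation of $x$. The {\em trace} of a walk lists, in order, the degrees of its nodes and both port numbers of each of its edges. A trace $\tau$ is {\em feasible} from a node $v$ if some walk starting at $v$ has trace $\tau$. This walk is unique, and we denote its last node by $v\tau$. The trace of the reversed walk is denoted by $\overline\tau$. Since a trace can be followed backwards,
\begin{equation}\label{inj}
u\tau=v\tau \quad\mbox{implies}\quad u=v .
\end{equation}
The {\em view} of $v$ is the set of traces feasible from $v$. The {\em enhanced view} of $v$ specifies in addition, for each such trace $\tau$, whether $v\tau$ is a home and, if so, the label of its owner. The (enhanced) view of an agent is that of its home.

Our algorithm relies on one external result, the following standard consequence of Reingold's theorem \cite{Re}. For every $N\ge2$ one can compute integers $x_1,\dots,x_P$, where $P=P(N)\ge N$ is bounded by a polynomial in $N$, with the following property. Consider the walk whose $i$th edge leaves the current node, of degree $d$, by port $(q+x_i)\bmod d$, where $q$ is the last port of entry, and $q=0$ for $i=1$. In every connected graph of size at most $N^2$, and from every starting node, this walk visits all nodes.

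For a fixed $N$, and in a graph of any size, we call this walk from $v$ the {\em standard walk}, and denote its nodes by $v_0=v,v_1,\dots,v_P$. For $0\le j\le P$ and $0\le p<N$, the {\em probe} $(j,p)$ from $v$ follows the standard walk to $v_j$ and then takes port $p$, if this port exists. We denote its last node by $v[j,p]$. The {\em signature} of $v$ is the list of the traces of all probes from $v$.

\begin{lemma}\label{probe}
Let $u$ and $v$ be nodes, possibly equal, with the same signature. Suppose that all nodes $u_j$ have degree less than $N$, and that the set $Q$ of all pairs $(u[j,p],v[j,p])$ has at most $N^2$ elements. Then every trace $\tau$ feasible from $u$ is feasible from $v$, and $(u\tau,v\tau)=(u_j,v_j)$ for some $j$.
\end{lemma}

\begin{proof}
Let $S$ be the set of pairs $(u_j,v_j)$. Port $N-1$ exists neither at $u_j$ nor at $v_j$, so $S\subseteq Q$. Take $(x,y)\in S$. As the signatures are equal, $x$ and $y$ have the same degree, and each port $p$ leads from them to nodes $x'$ and $y'$ that are entered by the same port $q$. Moreover $(x',y')\in Q$. Join $(x,y)$ to $(x',y')$ by an edge with ports $p$ and $q$.

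Doing this for all pairs in $S$ and all their ports gives a simple connected graph on $Q$, in which each $(x,y)\in S$ has exactly the ports of $x$. Renumber the ports at each node of $Q\setminus S$ consecutively from 0. The standard walk from $(u,v)$ in this graph is $(u_0,v_0),\dots,(u_P,v_P)$. It visits all nodes because $|Q|\le N^2$. Hence $S=Q$, so $S$ is closed under taking the same port in both coordinates. The lemma follows by induction on the length of $\tau$.
\end{proof}

If $n\le N$, the assumptions on degrees and on $Q$ always hold. In that case two nodes have the same signature if and only if they have the same view.

The {\em memory} of an agent consists of its label and everything it has perceived so far. For a talking agent this includes the memories of the agents it has met. The {\em content} of a node is the multiset of memories of the agents located at it. Our negative results use the following standard fact.

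\begin{lemma}\label{local}
Fix an algorithm, for silent or for talking agents, and let all agents wake up in round $0$. The content of a node $v$ in round $t$ is determined by the enhanced view of $v$ restricted to traces of at most $t$ edges.
\end{lemma}

\begin{proof}
This is clear for $t=0$. The content of $v$ in round $t+1$ is determined by the port numbers of the edges at $v$ and by the contents of $v$ and of its neighbors in round $t$. By induction, all of these are determined by the enhanced view of $v$ restricted to $t+1$ edges.
\end{proof}

\section{Known upper bound on the multiplicity of labels}

In this section all agents know an upper bound $\mu$ on the multiplicity. For distinct labels we take $\mu=1$, so no knowledge is involved. Put $\lambda=\ell$ if $\mu=1$, and $\lambda=\Lambda$ otherwise. The agents do not know $n$, $k$ or $\lambda$. We use the labeled version of the condition from \cite{DP}.
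\begin{itemize}
\item[{\bf G:}] Some two agents differ in label or in view, and no two agents have the same enhanced view.
\end{itemize}

\begin{theorem}\label{main}
The gatherable configurations are exactly those satisfying {\bf G}. There are a constant $C$ and an algorithm for silent agents that, given only $\mu$, gathers with detection every gatherable configuration of multiplicity at most $\mu$ in time $O((\mu n)^C\lambda)$.
\end{theorem}

Condition {\bf G} holds whenever some label belongs to exactly one agent. Indeed, two agents with the same enhanced view would reach the home of that agent by the same trace, contrary to (\ref{inj}). Thus the theorem answers our main question.

\begin{corollary}
Silent agents with distinct labels and no initial knowledge can gather with detection in every graph in time $O(n^C\ell)$.
\end{corollary}

We begin the proof of Theorem \ref{main} with the necessity of {\bf G}, which is argued as in \cite{DP}.

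\begin{lemma}\label{necessary}
Every gatherable configuration satisfies {\bf G}.
\end{lemma}

\begin{proof}
Wake up all agents together. Suppose that they all have the same label and view. By induction on rounds, they have equal memories, follow the same trace, and hence are all alone by (\ref{inj}).

Suppose next that two agents have the same enhanced view. As long as they have followed the same trace, they are at nodes with equal enhanced views, and these nodes have equal contents by Lemma \ref{local}. By induction the two agents always have equal memories and follow the same trace. By (\ref{inj}) they never meet.
\end{proof}

For the converse, consider a configuration of multiplicity at most $\mu$ that satisfies {\bf G}.

\head{Idea of the algorithm.}
The agents work in phases. Each phase has a guess $N$, meant to bound both the size of the graph and the delays between wake-ups, and a guess $B$ for $\lambda$. If $N$ is large enough, the agents can compute a global OR: those holding 1 visit all nodes, while those holding 0 stay at home and watch. This lets them sort their memories and replace them by short {\em names}. Agents of each name then tour the graph in turn, everybody remembers when it had company, and the names are recomputed. We show that if this splits no name, then all names are already distinct.

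If $N$ is too small, the outcome of these operations is arbitrary. Therefore an agent trusts nothing until it has a proof that $N$ is large enough. To provide one, the agent named 1 acts as a token and announces its label by quickly leaving and re-entering its home. All other moves are slow, which makes announcements impossible to forge. The other agents act in turn as explorers. An explorer looks for a walk to the token from the end of each of its probes. If all these walks have few distinct traces, then the probes end at few nodes, and by Lemma \ref{probe} there are no other nodes. Finally, one more OR checks that everybody has a proof. An agent that has a proof itself knows that the result of this OR is right.

\head{Algorithm Silent-Gathering} with parameter $\mu$

There is a phase $(N,B)$ for every $N\in\{2,4,8,\dots\}$ and $B\in\{1,2,4,\dots\}$. We first describe one phase, and then the order of phases and an increasing function $\delta$ used in Stage 3. Standard walks, probes and signatures refer to the current $N$. A label $L$ is {\em short} if $L<2^B$, and its {\em truncation} is $\min(L,2^B)$.

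\head{Steps.}
A phase is a sequence of steps. In each step an agent has a {\em route}, which is a walk of at most $2P+1$ edges from its home. It {\em rests} if the route is empty. Let $R=6P+6$. A step has three parts.
\begin{itemize}
\item The first part lasts $R$ rounds. The agent spends three rounds at each node of the route, starting with its home, and then waits at the last node.
\item In the {\em middle part} it stays at that node. This part lasts $2N+1$ rounds in an {\em ordinary} step, and $5N+3B+10$ rounds in a {\em long} step.
\item The last part lasts $R$ rounds. The agent follows the reversed route at the same pace, and then waits at home.
\end{itemize}
The {\em reading} of an agent in an ordinary step is its presence bit in round $N+1$ of the middle part. Long steps occur only in Stage 3.

\head{Announcements.}
For a binary string $m$, obtain $\code(m)$ by replacing each 0 by $01$ and each 1 by $011$, and putting a 1 in front. This map is injective. The word $\code(m)$ begins and ends with 1, and contains neither $00$ nor $111$. Let
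$$\fr(m)=000\,\code(m)\,000 .$$
In a long step, an agent with an empty route may {\em announce} a string $m$ of at most $N+B+1$ bits instead of resting. In round $N+i$ of the middle part it is then at home if the $i$th symbol of $\fr(m)$ is 1, and at the neighbor reached by port 0 if this symbol is 0. In all other rounds of the step it is at home. The frame has at most $3N+3B+10$ symbols, so at least $N$ rounds of the middle part follow it.

An agent that is not announcing {\em hears} $m$ in a long step if its presence bits in some consecutive rounds of the middle part spell $\fr(m)$.

\head{Procedure} OR$(b)$, where $b$ is a bit.

The procedure has steps $j=0,\dots,P$. If $b=1$, the route in step $j$ consists of the first $j$ edges of the standard walk, and the result is 1. If $b=0$, the agent rests, and the result is 1 exactly when one of its readings is 1.

\head{Procedure} RANK$(w)$, where $w$ is a binary string of prescribed length.

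The procedure has iterations $r=1,\dots,N$. An agent starts an iteration as a {\em candidate} if it has no rank yet. For each position of $w$, from left to right, the agent calls OR, with argument 1 if it is a candidate and its bit at this position is 0, and with argument 0 otherwise. If the result is 1 and its own bit is 1, it ceases to be a candidate. An agent that ends iteration $r$ as a candidate gets rank $r$. After all $N$ iterations the procedure returns the rank, or $N$ if there is none.

\head{Stage 1: initial names.}
The agent performs one step for each probe, with this probe as its route, and so learns the signature of its home. It writes its truncated label on $B+1$ bits and appends an encoding of the signature. This encoding has a fixed length polynomial in $N$, and is injective on signatures in which all degrees are less than $N$; other signatures are encoded arbitrarily. The {\em name} of the agent is the result of RANK on this string.

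\head{Stage 2: refinement.}
This stage consists of $N$ {\em epochs}. An epoch has a step $(a,j)$ for each $1\le a\le N$ and $0\le j\le P$. In this step an agent named $a$ takes the first $j$ edges of the standard walk as its route, and any other agent rests. Each agent then writes its name on $N$ bits and appends its readings from these steps. The epoch ends with RANK on this string, whose result is the new name.

\head{Stage 3: certification.}
The agent starts this stage {\em unconvinced}. The stage consists of the {\em sessions} $(1,2),(1,3),\dots,(1,N)$ and $(2,1)$, in this order. A session has a long step $(j,p,i)$ for each probe $(j,p)$ and each $0\le i\le P$. In session $(a,b)$ an agent named $a$ is a {\em token}, an agent named $b$ is an {\em explorer}, and any other agent rests. The route of an explorer in step $(j,p,i)$ is the probe $(j,p)$, followed by the first $i$ edges of the standard walk from the end of this probe.

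In session $(1,b)$, a token with label $L$ announces $0\,\bin(L)$ in every step if $L$ is short, and rests otherwise. At the end of the session an explorer becomes {\em convinced} if the following three conditions hold for some integer $L$.
\begin{itemize}
\item[(T1)] All nodes of the standard walk from its home have degree less than $N$.
\item[(T2)] For each probe $(j,p)$ it heard $0\,\bin(L)$ in some step $(j,p,i)$. For the least such $i$, call the trace of the last $i$ edges of the route the {\em tail} of the probe.
\item[(T3)] The number $s$ of distinct tails satisfies $\delta(\mu s)\le N$.
\end{itemize}
In session $(2,1)$, a token announces $1\,\bin(N)$ in every step if it is convinced, and rests otherwise. An explorer becomes convinced if it hears this string.

\head{Stage 4: vote.}
The agent {\em objects} if it is unconvinced, or if $\mu\ge2$ and its label is not short. It calls OR, with argument 1 exactly when it objects. If the result is 1, it goes on to the next phase. Otherwise it {\em quits} the sequence of phases and makes the final move.

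\head{The final move.}
Let $E$ be the total duration of the phases executed. The {\em clock} of an agent shows the number of rounds since its wake-up. We will prove that at this point exactly one agent is named 1, and that every other agent knows from Stage 3 a route to its home and the difference between their clocks. The agent named 1 stays at home. Every other agent follows this route, spending three rounds at each node, and waits at its end. (An agent without this information would stay idle.) All declare that gathering is over when the clock of the agent named 1 shows $E+N+R$.

\head{The order of phases.}
The sequence of ordinary and long steps in a phase depends only on $N$ and $B$. There are $N^{O(1)}B$ ordinary steps, each of $N^{O(1)}$ rounds, and $N^{O(1)}$ long steps, each of $N^{O(1)}B$ rounds. Fix an integer $c\ge 1$ such that every phase $(N,B)$ lasts at most $N^cB$ rounds, and define
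$$\delta(x)=2(2x)^{c+1}.$$
The {\em weight} of phase $(N,B)$ is $N^{c+1}B$. Phases are executed by increasing weight, with ties broken by $N$. For fixed $N$, the weights not exceeding $K$ form a geometric progression with sum at most $2K$. Hence
\begin{equation}\label{sum}
\mbox{the phases of weight at most $K$ last at most }\sum_{N=2,4,\dots}\frac{2K}{N}=2K\mbox{ rounds in total.}
\end{equation}

We now analyze the algorithm. The first two lemmas hold however large the graph is, and whatever phases the different agents are executing.

\begin{lemma}\label{authentic}
If an agent hears $m$ at a node $v$, then $v$ is the home of another agent, and this agent announces $m$ in exactly the rounds in which $m$ is heard.
\end{lemma}

\begin{proof}
The {\em presence word} of an agent $Z$ has one symbol per round, equal to 1 if $Z$ is at $v$ and to 0 otherwise. Before its wake-up $Z$ is at home. Split the 1's of this word into {\em blocks} by cutting at every run of at least three 0's. A block extends from its first 1 to its last 1, and may be infinite.

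\head{Claim.} If a block of $Z$ does not contain $111$, then $v$ is the home of $Z$, and the block is the code in one of the announcements of $Z$.

Consider a 1 of the block. Outside frames, every stay of $Z$ at a node lasts at least three rounds. So this 1 occurs during a frame, say $\fr(m')$. Then $v$ is either the home of $Z$ or its neighbor by port 0. In the latter case the presence word during the frame is the complement of $\fr(m')$. This complement begins with $111$, ends with 1, and contains no $000$, since $\fr(m')$ contains no $111$. It therefore lies within one block, which contains $111$, a contradiction. Hence $v$ is the home of $Z$, and the presence word during the frame is $000\,\code(m')\,000$. The block is thus $\code(m')$. \finclaim

\medskip
Let $X$ be the agent that hears $m$, and let $I$ be the interval of rounds in which it perceives $\code(m)$. The presence bits of $X$ are the bitwise OR of the presence words of all other agents. Let $Z\ne X$ be any agent that is at $v$ in some round of $I$; there is at least one. Agent $Z$ is absent from $v$ in the three rounds before $I$ and in the three rounds after $I$. So it has a block contained in $I$. This block contains no $111$, because $\code(m)$ contains none. By the Claim, $v$ is the home of $Z$.

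Since homes are distinct, there is only one such agent $Z$. Consequently the word perceived by $X$ is the presence word of $Z$, and $\code(m)$ is a block of it. By the Claim and the injectivity of the code, $Z$ announces $m$ in these rounds.
\end{proof}

\begin{lemma}\label{sound}
If an agent becomes convinced in a phase $(N,B)$, then $N\ge\delta(n)$.
\end{lemma}

\begin{proof}
Suppose first that the agent, with home $u$, verifies (T1)--(T3) for some $L$. If a probe ends at $x$ and has tail $\tau$, then $x\tau$ is the home of an agent with label $L$, by Lemma \ref{authentic}. There are at most $\mu$ such homes, and by (\ref{inj}) the pair $(\tau,x\tau)$ determines $x$. Hence the probes from $u$ end in at most $\mu s$ distinct nodes. We have $\mu s\le\delta(\mu s)\le N$, so Lemma \ref{probe} applies with $v=u$. As the graph is connected, every node is some $u_j=u[j,N-1]$. Thus $n\le\mu s$, and $\delta(n)\le\delta(\mu s)\le N$.

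Otherwise the agent heard $1\,\bin(N)$. By Lemma \ref{authentic} this string was announced, necessarily by an agent named 2 that was convinced in a phase with the same $N$. That agent verified (T1)--(T3), so the first case applies to it.
\end{proof}

Call a phase $(N,B)$ {\em regular} if $N\ge\delta(n)$ and no agent quits at the end of an earlier phase. In a regular phase $k\le n\le N$, so every standard walk visits all nodes.

\begin{lemma}\label{regular}
In a regular phase the following statements hold.
\begin{enumerate}
\item The clocks of any two agents differ by at most $N$.
\item While some agent is in the middle part of a step, all agents are executing this step. While some agent takes its reading or performs a frame, all agents are in the middle part of this step.
\item {\rm OR} returns to every agent the disjunction of all arguments. {\rm RANK} returns $r$ exactly to the agents holding the $r$th smallest of the distinct arguments, in lexicographic order.
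\end{enumerate}
\end{lemma}

\begin{proof}
Let $N_0$ be the power of 2 with $n\le N_0<2n$. Phase $(N_0,1)$ precedes the given phase, and in its Stage 1 the earliest agent visits all nodes. By (\ref{sum}), all agents are therefore awake within $2N_0^{c+1}\le\delta(n)\le N$ rounds of the first wake-up. This proves statement 1.

All agents go through the same sequence of step durations. The first and last parts of a step last $R\ge N$ rounds, and readings and frames are separated by at least $N$ rounds from both ends of the middle part. Hence statement 2 follows from statement 1.

If all arguments of OR are 0, all agents rest at their distinct homes, and all readings are 0. If some argument is 1, the routes of its holder end at all nodes of the graph. By statement 2, every resting agent then has a reading 1. So OR is correct. It follows by induction on $i$ that, after $i$ positions of an iteration of RANK, the candidates are the unranked agents whose prefix of length $i$ is smallest. There are at most $N$ distinct arguments, so RANK is correct too.
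\end{proof}

The next lemma is the silent counterpart of the symmetry breaking in \cite{DP}.

\begin{lemma}\label{names}
In a regular phase with $B\ge\lambda$, the agents end Stage 2 with the distinct names $1,\dots,k$. The agent named 1 has the smallest label, and this label is short.
\end{lemma}

\begin{proof}
Replace all labels by their truncations. The resulting configuration still satisfies {\bf G}: if $\mu\ge2$ no label changes, and if $\mu=1$ the smallest label is short and remains unique. In this proof enhanced views refer to the truncated labels.

Call the set of agents with a given name a {\em class}. By Lemma \ref{regular}, the names in use always form an initial segment of the positive integers. An epoch can only split classes, and it preserves the order between agents of different classes. Hence agents of one class always have the same truncated label and the same signature, and those named 1 have the smallest label, which is short. By {\bf G} and Lemma \ref{probe}, there are at least two classes after Stage 1.

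There are $N$ epochs and at most $N$ agents, so some epoch splits no class. Fix such an epoch. Agents of the same class have the same readings in all its steps $(a,j)$. It suffices to show that all classes in this epoch are singletons. Write $H(\cA)$ for the set of homes of a class $\cA$.

\head{Claim 1.} Let $\cA\ne\cC$ be classes and let $0\le j\le P$. If $u_j\in H(\cC)$ for some $u\in H(\cA)$, then this holds for all $u\in H(\cA)$.

Let $a$ be the name of $\cA$, and let $F_j=\{u_j:u\in H(\cA)\}$. In step $(a,j)$ all agents of $\cA$ follow the same trace, so $|F_j|=|\cA|$ by (\ref{inj}). All other agents rest. Thus an agent of $\cC$ reads 1 exactly when its home is in $F_j$. Since all agents of $\cC$ have the same reading, $F_j$ either contains $H(\cC)$ or is disjoint from it. A standard walk visits all nodes, so the former happens for some $j$, and $|\cC|\le|\cA|$. Exchanging the two classes gives $|\cC|=|\cA|$. Therefore every $F_j$ that meets $H(\cC)$ is equal to $H(\cC)$. \finclaim

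\head{Claim 2.} Let $\cA$ and $\cC$ be any classes, let $u,u'\in H(\cA)$, and let $\tau$ be feasible from $u$. If $u\tau\in H(\cC)$, then $u'\tau\in H(\cC)$.

By Lemma \ref{probe}, $(u\tau,u'\tau)=(u_j,u'_j)$ for some $j$. If $\cC\ne\cA$, we conclude by Claim 1. If $\cC=\cA$, choose another class $\cA'$ and a trace $\sigma$ with $u\sigma\in H(\cA')$. By the case already proved, $u'\sigma\in H(\cA')$. The trace $\overline\sigma$ followed by $\tau$ leads from $u\sigma$ to $u\tau\in H(\cA)$, and from $u'\sigma$ to $u'\tau$. Applying the case already proved to the classes $\cA'$ and $\cA$, we get $u'\tau\in H(\cA)$. \finclaim

\medskip
Agents of one class have the same view, and the class of an agent determines its truncated label. By Claim 2, agents of one class thus have the same enhanced view. By {\bf G}, every class is a singleton.
\end{proof}

\begin{lemma}\label{complete}
Consider a regular phase with $B\ge\lambda$, and let $Y$ be the agent named 1 in Stage 3. Every other agent learns the label of $Y$, a route to the home of $Y$, and the difference between its clock and that of $Y$. Two of its probes have the same tail if and only if they end at the same node. If moreover $N\ge\delta(\mu n)$, then all agents become convinced.
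\end{lemma}

\begin{proof}
Let $L$ be the label of $Y$, and let $X$ be the agent named $b$, where $2\le b\le k$. By Lemma \ref{names}, in session $(1,b)$ agent $Y$ announces $0\,\bin(L)$ in every step, and all agents other than $X$ and $Y$ rest. If the route of $X$ ends at the home of $Y$, then by Lemma \ref{regular} agent $X$ is there throughout the frame and no third agent is. So $X$ hears $0\,\bin(L)$. By Lemmas \ref{authentic} and \ref{regular}, it hears nothing else in this session. It thus learns $L$ and a route to the home of $Y$. The frame starts in round $N+1$ of the middle part of the same step of $Y$, which gives $X$ the difference of the clocks.

The tail of a probe ending at $x$ is the trace of the standard walk from $x$ up to its first visit to the home of $Y$. This tail exists, depends only on $x$, and determines $x$ by (\ref{inj}). Hence (T1) and (T2) hold, with $s=n$.

If $N\ge\delta(\mu n)$, then (T3) holds as well, and all agents other than $Y$ become convinced. In session $(2,1)$ the agent named 2 then announces $1\,\bin(N)$ in every step. Some route of $Y$ ends at the home of this agent, and $Y$ hears the string there, as above.
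\end{proof}

\begin{lemma}\label{finish}
All agents quit at the end of the same phase $(N,B)$. This phase is regular, with $B\ge\lambda$ and $N<2\delta(\mu n)$. Gathering with detection is achieved in time $O((\mu n)^{(c+1)^2}\lambda)$.
\end{lemma}

\begin{proof}
Let $N^*$ and $B^*$ be the least powers of 2 with $N^*\ge\delta(\mu n)$ and $B^*\ge\lambda$, and let $K$ be the weight of phase $(N^*,B^*)$. If nobody quits earlier, this phase is regular. By Lemma \ref{complete} nobody objects in it, and so all agents quit. Hence there is a first phase $(N,B)$ at the end of which some agent quits, and its weight is at most $K$.

An agent that quits has obtained 0 in the vote, so its own argument was 0 and it is convinced. By Lemma \ref{sound}, $N\ge\delta(n)$, and the phase is regular. By Lemma \ref{regular} the vote is correct. Thus nobody objected, and all agents quit at the end of this phase.

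We check that $B\ge\lambda$. If $\mu\ge2$, all labels are short because nobody objected. Let $\mu=1$. By Lemmas \ref{authentic} and \ref{regular}, every string heard in this phase is announced in this phase. The first agent to become convinced in it cannot have heard $1\,\bin(N)$, so it heard a label. Only short labels are announced, and hence $B\ge\ell=\lambda$. In both cases $B\ge B^*$, and comparing weights gives $N\le N^*<2\delta(\mu n)$.

By Lemmas \ref{names} and \ref{complete}, a unique agent $Y$ is named 1, and the others have the information required for the final move. Each of them starts this move when the clock of $Y$ shows at most $E+N$, and completes it within $R$ rounds. So all agents are at the home of $Y$ when its clock shows $E+N+R$, and all declare in that round.

Agent $Y$ woke up at most $N$ rounds after the earliest agent. The time is therefore at most $E+2N+R\le2E$, because a single step is longer than $2N+R$. By (\ref{sum}), $E\le2K\le4(2\delta(\mu n))^{c+1}\lambda$.
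\end{proof}

Lemmas \ref{necessary} and \ref{finish} together prove Theorem \ref{main}. We close the section by showing that, for silent agents with repeated labels, $\Lambda$ cannot be replaced by $\ell$. A ring is {\em oriented} if port 0 leads clockwise and port 1 counterclockwise at each of its nodes.

\begin{proposition}
Let $\Lambda\ge2$. Any algorithm for silent agents that gathers all gatherable configurations of multiplicity at most 2 needs more than $(\Lambda-2)/4$ rounds on one of them with $n=4$, smallest label 1, and largest label of length $\Lambda$.
\end{proposition}

\begin{proof}
For labels $L,L'$ of length $\Lambda$, let $D(L,L')$ be the oriented ring of size 4 with agents labeled $1,L,1,L'$ in clockwise order, all woken up together. Let $t=\lfloor(\Lambda-2)/4\rfloor$. In $D(L,L)$ opposite agents make the same moves, so there are at most $9^t<2^{\Lambda-1}$ possibilities for the moves of the team in the first $t$ rounds. Choose $L\ne L'$ for which these moves coincide in $D(L,L)$ and $D(L',L')$. The perceptions of an agent are determined by the moves of the team. By induction on rounds, the same moves are therefore made in $D(L,L')$, and opposite agents are still opposite after $t$ rounds. This configuration is gatherable, since label $L$ occurs only once in it.
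\end{proof}

\section{Unknown upper bound on the multiplicity of labels}

Talking anonymous agents with no initial knowledge cannot always detect that they have gathered. They can nevertheless gather {\em without detection} from every gatherable configuration, i.e., eventually stay forever at one node \cite{DP}. We show that silent agents cannot do even this, so the bound $\mu$ cannot be dropped from Theorem \ref{main}. The graphs are adapted from the impossibility proof in \cite{DP}. The additional observation is that two silent agents staying together cannot notice a third.

\begin{theorem}
No algorithm for silent agents gathers all gatherable configurations, even without detection and even if all labels are equal to 1.
\end{theorem}

\begin{proof}
For $m\ge1$, take the oriented ring with nodes $z_0,\dots,z_{3m-1}$ in clockwise order. Attach a leaf to each node $z_{3i}$ by port 2, and place agents at all nodes $z_{3i}$ and $z_{3i+1}$. Call this configuration $D_m$. Obtain $D'_m$ by attaching a second leaf to $z_0$ by port 3. Each of $D_1$ and $D'_m$ has a unique node of maximum degree. By (\ref{inj}) all its nodes have different views, so it is gatherable by Theorem \ref{main}.

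Suppose that one algorithm gathers all these configurations, and wake up all agents in round 0. In $D_1$ the two agents stay together at some node $v$ from some round $t$ on. Map $D_m$ to $D_1$ by reducing indices modulo 3 and sending leaves to the leaf. This map preserves enhanced views. For large $m$, the node $v$ has two preimages at distance more than $t$ from $z_0$. In $D'_m$ their enhanced views agree with that of $v$ on all traces of at most $t$ edges.

By Lemma \ref{local}, in round $t$ each of these two nodes of $D'_m$ holds two agents with the same memories as the agents at $v$ in $D_1$. As long as such a pair stays in place, the presence bit of both its members is 1, whoever else visits the node. By induction their memories remain the same as in $D_1$, and they never move again. Hence the two pairs never meet, a contradiction.
\end{proof}

\section{Consequences for leader election and gossiping}

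In {\em leader election}, one agent must become the leader, and all others must become non-leaders and learn its label. In {\em gossiping}, each agent starts with a binary message, and every agent must learn all messages with their multiplicities. Both tasks were considered in \cite{BDP}. The last phase of Algorithm Silent-Gathering gives the agents distinct names and a channel that they know to be reliable, and this is enough to solve them.

\begin{proposition}\label{tasks}
Under the assumptions of Theorem \ref{main}, silent agents can elect a leader and obtain a map of the graph with all homes marked in time $(\mu n)^{O(1)}\lambda$. They can gossip messages of length at most $M$ in time $(\mu n)^{O(1)}(\lambda+M)$. In each case all agents terminate in the same round at the same node.
\end{proposition}

\begin{proof}
Let $(N,B)$ be the last phase. The agent $Y$ named 1 in it is the leader, and the others know its label by Lemma \ref{complete}.

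For gossiping, insert the following calls of OR, with parameter $N$, before the final move, and count their duration in $E$. Treat the names $a=1,\dots,N$ in turn. During the turn of $a$, all agents not named $a$ use argument 0. One call tells whether some agent is named $a$. If so, this agent sends its message using two calls per bit: the first says that another bit follows, and the second gives its value. A first call with result 0 ends the turn. The clocks differ by at most $N$, so the proof of Lemma \ref{regular} shows inductively that each call gives all agents the same correct result, and that they all make the same sequence of calls. There are $O(N(M+1))$ calls of $N^{O(1)}$ rounds each, and $N=(\mu n)^{O(1)}$ by Lemma \ref{finish}.

By Lemma \ref{complete}, the agent named 2 knows which of its probes end at the same node. Every node is some $u_j=u[j,N-1]$, where $u$ is the home of this agent, and each edge at $u_j$ is the last edge of a probe $(j,p)$. So this agent has a map of the graph with all port numbers, and with the home of $Y$ marked. It remains to gossip this map together with the traces of the routes from all homes to the home of $Y$. These messages have length $N^{O(1)}$.
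\end{proof}

Taking $\mu=1$, we obtain our final result.

\begin{corollary}
Agents with distinct labels, which have no initial knowledge and perceive each other only through the presence bit, can solve gathering with detection, leader election and map construction in time $n^{O(1)}\ell$, and gossiping of messages of length at most $M$ in time $n^{O(1)}(\ell+M)$.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{BDP} S. Bouchard, Y. Dieudonn\'e, A. Pelc, Want to gather? No need to chatter!, SIAM Journal on Computing 52 (2023); arXiv:1908.11402.

\bibitem{CDK} J. Chalopin, S. Das, A. Kosowski, Constructing a map of an anonymous graph: applications of universal sequences, Proc. OPODIS 2010.

\bibitem{CK} A. Cornejo, F. Kuhn, Deploying wireless networks with beeps, Proc. DISC 2010.

\bibitem{CKP} J. Czyzowicz, A. Kosowski, A. Pelc, How to meet when you forget: log-space rendezvous in arbitrary graphs, Distributed Computing 25 (2012).

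\bibitem{DFKP} A. Dessmark, P. Fraigniaud, D. Kowalski, A. Pelc, Deterministic rendezvous in graphs, Algorithmica 46 (2006).

\bibitem{DDL} S. Devismes, Y. Dieudonn\'e, A. Labourel, Can like attract like? A study of homonymous gathering in networks, arXiv:2510.25451 (2025).

\bibitem{DP} Y. Dieudonn\'e, A. Pelc, Anonymous meeting in networks, Proc. SODA 2013; arXiv:1111.0321.

\bibitem{DP2} Y. Dieudonn\'e, A. Pelc, Deterministic network exploration by anonymous silent agents with local traffic reports, ACM Transactions on Algorithms 11 (2014).

\bibitem{EP} S. Elouasbi, A. Pelc, Deterministic rendezvous with detection using beeps, International Journal of Foundations of Computer Science 28 (2017).

\bibitem{KM} D. Kowalski, A. Malinowski, How to meet in anonymous network, Theoretical Computer Science 399 (2008).

\bibitem{MMM} A. R. Molla, K. Mondal, W. K. Moses Jr., Fast deterministic gathering with detection on arbitrary graphs: the power of many robots, arXiv:2305.01753 (2023).

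\bibitem{Pa} D. Pattanayak, Almost optimal deterministic rendezvous in anonymous graphs, arXiv:2611.37095 (2026).

\bibitem{Pe} A. Pelc, Deterministic rendezvous algorithms, arXiv:2303.10391.

\bibitem{Re} O. Reingold, Undirected connectivity in log-space, Journal of the ACM 55 (2008).

\bibitem{TZ} A. Ta-Shma, U. Zwick, Deterministic rendezvous, treasure hunts, and strongly universal exploration sequences, ACM Transactions on Algorithms 10 (2014).

\bibitem{YK} M. Yamashita, T. Kameda, Computing on anonymous networks: Part I, characterizing the solvable cases, IEEE Transactions on Parallel and Distributed Systems 7 (1996).

\end{thebibliography}

\end{document}
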